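\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact supersonic base pair opening in a discrete helicoidal DNA: Chirality as a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the helicoidal DNA model of Daniel and Vasumathi without the continuum limit, the small angle approximation or any constraint between the strands. For weak hydrogen bonding we prove that the lattice carries exact, radiationless supersonic kinks if and only if the twist energy is chiral. Every topological charge then occurs, and the number of kinks of each charge grows without bound as the bonding weakens. For twist angles up to $60^\circ$, which include that of B-DNA, there is a kink that opens the base pairs in a single step. For weak chirality its limiting profile and speed are found in closed form, and its width is set by the pitch. Helicity thus changes the dynamics qualitatively.
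\end{abstract}
\maketitle

In torsional models of DNA each base is a rotator, coupled to its neighbours on the same strand by stacking and to its partner by hydrogen bonds. An open state is then a kink in the relative angle of the two partners \cite{englander,yomosa,takeno,yaku}. Gaeta \cite{gaeta}, Dauxois \cite{dauxois} and Barbi et al \cite{barbi} brought the helical shape into DNA models through additional couplings. Daniel and Vasumathi \cite{dv} used instead the twist energy of a helimagnet or a cholesteric. Assuming small angle differences, a continuum limit and opposite rotations of the partners, they arrived at the sine-Gordon equation. They concluded that in this limit helicity only broadens the subsonic kink, and they left the full lattice equations open.

On a lattice a moving kink resonates with phonons, and exact kinks are exceptional. Schmidt \cite{schmidt} obtained them for a specially designed potential. Iooss and Pelinovsky \cite{iooss} constructed waves with oscillating tails, and Buffoni et al \cite{buffoni} treated nearly piecewise quadratic potentials. The lattice sine-Gordon kinks of Kreiner and Zimmer \cite{kreiner} and of Sourdis \cite{sourdis} join maxima of the on-site potential rather than ground states. Closest to the present work is the supersonic crowdion, which Kosevich and Kovalev \cite{kosevich} found in a continuum approximation to an anharmonic chain on a substrate. Savin \cite{savin} and Zolotaryuk et al \cite{zes} showed by approximate and numerical methods that such kinks occur at discrete speeds, as bound states of acoustic solitons whose displacements add up to the distance between the wells (see also \cite{braun,archilla}). That physical picture is theirs. We know of no published proof of it on a lattice, and no proof that a discrete torsional DNA model has an exact moving kink between ground states.

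In this paper we prove that such kinks exist in the two-strand model of Ref.~\cite{dv}, and that its chirality is exactly what produces them.

Let $\phi_n$ and $\psi_n$ be the angles of the two bases of the $n$th pair. With unit moment of inertia, the Hamiltonian is
\begin{align}
H=\sum_n\Big\{&\tfrac12(\dot\phi_n^2+\dot\psi_n^2)+W(\phi_{n+1}-\phi_n)+W(\psi_{n+1}-\psi_n)\nonumber\\
&+\kappa[1-\cos(\phi_n-\psi_n)]\Big\},\label{ham}
\end{align}
where $W(s)=J(1-\cos s)+h(\sin s-q_0)^2+\text{const}$. Here $J>0$ is the stacking constant, $h\ge0$ the twist constant, $q_0$ the pitch wave vector and $\kappa>0$ the hydrogen bond constant. The resulting equations of motion are Eqs.~(7) of Ref.~\cite{dv} with $\eta=-\kappa$. We call the model chiral if $hq_0\ne0$. Reversing all angles reverses $q_0$, so we take $q_0\geq0$.

The equation $J\tan\alpha+2h\sin\alpha=2hq_0$ has exactly one root $\alpha\in[0,\pi/2)$, and $\alpha>0$ precisely in the chiral case. Eliminating $q_0$ and putting $J_\alpha=J/\cos\alpha$, we get
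\begin{equation}
V(r)\equiv W(\alpha-r)-W(\alpha)=J_\alpha(1-\cos r)+h[\sin\alpha-\sin(\alpha-r)]^2\geq0.\label{V}
\end{equation}
The ground state is therefore the helix $\phi_n=\psi_n=n\alpha$. We write
\begin{equation}
F(r)=V'(r)=Kr+G(r),\qquad K=J_\alpha+2h\cos^2\alpha,
\end{equation}
where $G(r)=br^2+O(r^3)$ and $b=\frac32h\sin2\alpha$. The speed of sound is $\sqrt K$.

For a travelling wave $\phi_n=n\alpha-u(n-ct)$, $\psi_n=n\alpha-w(n-ct)$, the equations of motion become, with $\nabla f(x)=f(x+\frac12)-f(x-\frac12)$,
\begin{equation}
\begin{aligned}
c^2u''&=\nabla F(\nabla u)-\kappa\sin(u-w),\\
c^2w''&=\nabla F(\nabla w)+\kappa\sin(u-w).
\end{aligned}\label{tw}
\end{equation}
A \emph{kink of charge $m$} is a smooth solution for which $u'$ and $w'$ decay exponentially at both ends, $u(-\infty)=w(-\infty)=0$, and $u-w\to\Theta\equiv2\pi m$ at $+\infty$. It has finite energy and emits no radiation. Exchanging the strands gives the antikink. For fixed $J$, $h$ and integer $m\ge1$, we prove the following four statements.

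\begin{enumerate}
\item[(i)] If $hq_0=0$, then for every $\kappa>0$ each nonconstant $C^2$ solution of Eq.~(\ref{tw}) with $u',w'\in L^2$ and $1-\cos(u-w)\in L^1$ has $c^2<K$.

\item[(ii)] Let $h>0$, $K_0=J+2h$, $B=J+8h$, $\xi=\pi m\sqrt{B/K_0}$ and $\lambda_0=12h\tanh\xi/\sqrt{BK_0}$. A kink of charge $m$ exists whenever $\alpha>0$ and $\kappa/\alpha^4$ are small enough. As both tend to zero, uniformly in $x$, we have $w=o(1)$ and
\begin{align}
u(x)&=\pi m+\frac{\pi m}{\xi}\ln\frac{\cosh\frac12(\lambda_0\alpha x+\xi)}{\cosh\frac12(\lambda_0\alpha x-\xi)}+o(1),\label{profile}\\
c^2&=K+\alpha^2\Big[\frac{12h^2}{B}\tanh^2\xi+o(1)\Big].\label{speed}
\end{align}

\item[(iii)] Let $hq_0>0$ be arbitrary. For every sufficiently large $N$ coprime to $m$ there is a $\kappa_N>0$ such that, for all $0<\kappa<\kappa_N$, a supersonic kink of charge $m$ with $N$ steps exists. Up to uniform errors $O(\kappa|\ln\kappa|)$, $w'$ vanishes and $u'$ is a sum of $N$ equal pulses at spacings of order $|\ln\kappa|$. As $N\to\infty$,
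\begin{equation}
c^2-K=\frac{3\pi^2m^2h^2\sin^22\alpha}{KN^2}\,[1+o(1)].\label{spectrum}
\end{equation}

\item[(iv)] Let $0<\alpha\le\pi/3$. For all sufficiently small $\kappa>0$ there is a kink of charge $m$ with
\begin{equation}
K<c^2<c_\infty^2\equiv\max_{0<r\le3\alpha/2}\frac{2V(r)}{r^2},\qquad \sup|\nabla u|<\frac{3\alpha}2.\label{bounds}
\end{equation}
It has a single step: as $\kappa\to0$, $w'$ tends to zero and $u'$ approaches a compact set of even, nonnegative, single-humped pulses.
\end{enumerate}
Statements (i) and (iii) together give the criterion in the title, for all values of $J$, $h$ and $q_0$. Below, $C$ denotes positive constants, and integrals without limits are over the real line.

We begin with (i). Let $\bar f(x)=\frac12[f(x+\frac12)+f(x-\frac12)]$, so that $\nabla(fg)=\bar f\,\nabla g+\bar g\,\nabla f$. Let $\chi_L(x)=L\chi(x/L)$, where $\chi$ is smooth, compactly supported and equal to $x$ near $0$. Multiply the two equations (\ref{tw}) by $\chi_Lu'$ and $\chi_Lw'$, add, and integrate by parts. As $L\to\infty$, dominated convergence gives
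\begin{equation}
\frac{c^2}2\int(u'^2+w'^2)+\kappa\int[1-\cos(u-w)]=\sum_{f=u,w}\int\big[F(\nabla f)\overline{f'}-V(\nabla f)\big].\label{virial}
\end{equation}
If $hq_0=0$, then $V''=J\cos r+2h\cos2r\le K$. Hence $0\le V(r-F(r)/K)\le V(r)-F(r)^2/(2K)$, and each integrand on the right is at most $\frac K2(\overline{f'})^2$. The bar has Fourier symbol $\cos(k/2)$, so it strictly lowers the norm of a nonzero $L^2$ function. Thus $c^2<K$, which proves (i).

For the existence proofs we integrate Eq.~(\ref{tw}) once. Let $Af(x)=\int_{x-1/2}^{x+1/2}f$. Then $A^2$ is convolution with $\Lambda(x)=(1-|x|)_+$, whose transform is $\hat\Lambda(k)=4\sin^2(k/2)/k^2$. We seek even, continuous, exponentially decaying functions $p=u'$ and $v=w'$ such that
\begin{equation}
c^2p=AF(Ap)-\kappa S,\qquad c^2v=AF(Av)+\kappa S,\label{int}
\end{equation}
\begin{equation}
\int(p-v)=\Theta,\label{mass}
\end{equation}
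where
\begin{equation}
S(x)=\int_{-\infty}^x\sin d,\qquad d(x)=\Theta\,\frac{\int_{-\infty}^x(p-v)}{\int(p-v)}.
\end{equation}
Such a solution is smooth and has $d=u-w$, so differentiation shows that it is a kink. Since $d(-x)=\Theta-d(x)$, the function $\sin d$ is odd and $S$ is even. Hence $S$ decays at both ends and need only be estimated for $x\le0$. In particular, on the affine space (\ref{mass}), $S$ is a Lipschitz function of $(p,v)$ in exponentially weighted supremum or Sobolev norms. In this formulation the hydrogen bonds are a regular perturbation, and the price is the constraint (\ref{mass}), which selects the speed.

To prove (ii) we use the long-wave method of Friesecke and Pego \cite{fp}. Put $\epsilon=\alpha$, $X=\epsilon x$, $(p,v)=\epsilon(P,Q)(X)$, $c^2=K+\epsilon^2\sigma$, $\kappa=\epsilon^4\hat\kappa$ and $G_\epsilon(P)=\epsilon^{-3}G(\epsilon P)$. Then Eq.~(\ref{int}) reads
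\begin{equation}
\begin{aligned}
P&=D_\epsilon^{-1}[A_\epsilon G_\epsilon(A_\epsilon P)-\hat\kappa S],\\
Q&=D_\epsilon^{-1}[A_\epsilon G_\epsilon(A_\epsilon Q)+\hat\kappa S],
\end{aligned}\label{scaled}
\end{equation}
with $S$ now formed from $P,Q$ in the variable $X$. The symbols of the two operators are
\[
A_\epsilon=\frac{\sin(\epsilon k/2)}{\epsilon k/2},\qquad
D_\epsilon=\sigma+\frac K{\epsilon^2}\int\Lambda(t)(1-\cos\epsilon kt)\,dt.
\]
Since $b/\alpha\to3h$ and $F'''(0)\to-B$, the function $G_\epsilon$ tends to $G_0(P)=3hP^2-BP^3/6$, locally uniformly with all derivatives.

Let $E^j$ be the space of functions with $\cosh(aX)f\in H^j$. A symbol analytic in the strip $|{\rm Im}\,k|\le a$ acts from $E^i$ to $E^j$ with norm at most $C\sup(1+|k|)^{j-i}|\text{symbol}|$. We use the inequality
\[
{\rm Re}[1-\cos(s+it)]\ge(1-\cos s)-(\cosh t-1).
\]
For $\sigma$ near a positive value and $a$ small, it gives ${\rm Re}\,D_\epsilon\ge[1+\min(|k|^2,\epsilon^{-2})]/C$ in the strip. Also $|A_\epsilon|\le C\min(1,|\epsilon k|^{-1})$. The symbols converge locally uniformly to $1$ and $D_0=\sigma+K_0k^2/12$. Hence, in operator norm,
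\[
D_\epsilon^{-1}\to D_0^{-1}\ (E^1\to E^1),\quad
D_\epsilon^{-1}A_\epsilon\to D_0^{-1}\ (E^0\to E^1),\quad
A_\epsilon\to1\ (E^1\to E^0).
\]
It follows that the $E^1$-valued map $D_\epsilon^{-1}A_\epsilon G_\epsilon(A_\epsilon P)$ and its derivative in $(P,\sigma)$ are jointly continuous up to $\epsilon=0$.

At $\epsilon=\hat\kappa=0$ we take $Q=0$ and solve $\sigma P-\frac{K_0}{12}P''=G_0(P)$. For $\sigma=(12h^2/B)\tanh^2y$ the even pulse is the familiar soliton of the Gardner equation,
\begin{equation}
P_\sigma=\frac{(\sigma/h)\cosh y}{\cosh y+\cosh(\sqrt{12\sigma/K_0}\,X)},\qquad \int P_\sigma=2y\sqrt{K_0/B}.\label{gardner}
\end{equation}
Condition (\ref{mass}) fixes $y=\xi$, and we take $a<\lambda_0$.

Linearize Eq.~(\ref{scaled}) at this solution, on even pairs obeying (\ref{mass}) and with $\sigma$ as an unknown. The result is a Fredholm operator of index zero, since one constraint is balanced by one parameter. An element $(\delta P,\delta Q,\delta\sigma)$ of its kernel has $\delta Q=0$. The only decaying solutions of the homogeneous linearized differential equation are multiples of the odd function $P_\sigma'$, so $\delta P=\delta\sigma\,\partial_\sigma P_\sigma$. Since $\int\delta P=0$ and $\partial_\sigma\int P_\sigma>0$, the kernel is trivial. The linearization is thus invertible, and $\hat\kappa S$ is a small Lipschitz term. The contraction principle gives a locally unique solution for small $(\epsilon,\hat\kappa)$, which tends to (\ref{gardner}). Integrating it gives Eqs.~(\ref{profile}) and (\ref{speed}), and (ii) is proved.

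We turn to (iii), and first collect the properties of one small pulse. Fix $\alpha>0$, put $\kappa=0$ and $v=0$, and now scale $c^2=K+\epsilon^2$, $p=\epsilon^2P(\epsilon x)$. The preceding estimates apply with $G_\epsilon(P)=\epsilon^{-4}G(\epsilon^2P)\to bP^2$. The limiting pulse is $P=(3/2b)\,{\rm sech}^2(\sqrt{3/K}X)$, and the kernel of its linearization is spanned by the odd function $P'$. We thus recover the continuous family of even solitary waves $p_c$ of Ref.~\cite{fp}, with
\begin{equation}
M_c\equiv\int p_c=\frac{\sqrt{3K(c^2-K)}}b\,[1+o(1)]\qquad(c^2\downarrow K).\label{Mc}
\end{equation}
Put $\rho_c=Ap_c$. Every bounded solution of $c^2z=A[F'(\rho_c)Az]$ satisfies $z=(c^2-KA^2)^{-1}A[G'(\rho_c)Az]$, and so lies in $E^1$ after scaling. The dimension of the kernel of a Fredholm operator cannot rise under small perturbations. Hence, for small $\epsilon$, every such $z$ is a multiple of $p_c'$.

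To find the tail of the pulse, write $\rho_c=\Gamma*G(\rho_c)$ with $\hat\Gamma=\hat\Lambda/(c^2-K\hat\Lambda)$. Define $\lambda>0$ by $K\hat\Lambda(i\lambda)=c^2$. Because $\Lambda\geq0$, the only poles of $\hat\Gamma$ in $|{\rm Im}\,k|\le\lambda$ are the simple poles $\pm i\lambda$. Also $\hat\Gamma=O(|k|^{-2})$ at infinity in any horizontal strip. Shifting the contour gives
\[
\Gamma(x)=g_ce^{-\lambda|x|}+O(e^{-\lambda'|x|}),\qquad \lambda'>\lambda,\qquad g_c=\frac{\hat\Lambda(i\lambda)}{K\partial_\lambda\hat\Lambda(i\lambda)}>0 .
\]
As $G$ is quadratic at zero, each use of the convolution equation doubles the known decay rate until $\lambda$ is reached. Therefore $p_c$, $\rho_c$ and their first derivatives are $O(e^{-\lambda|x|})$, and
\begin{equation}
\lim_{|x|\to\infty}e^{\lambda|x|}\rho_c(x)=g_cn_c,\qquad n_c=\int e^{\lambda y}G(\rho_c(y))\,dy>0.\label{tail}
\end{equation}
Here $n_c>0$ because $G(\rho_c)\ge b\rho_c^2/2$ for small $\epsilon$. These estimates are uniform on compact intervals of $c$.

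We now join $N$ pulses by a Lyapunov--Schmidt reduction of the usual multibump type. For large $N$, Eq.~(\ref{Mc}) provides an interval $[c_1,c_2]$ of admissible speeds with $NM_{c_1}<\Theta<NM_{c_2}$. Constants may depend on $N$ from here on. Choose centres $x_1<\dots<x_N$, symmetric about zero, by
\[
e^{-\lambda(x_{j+1}-x_j)}=\kappa\zeta_j,\qquad \zeta_j=\zeta_{N-j}\in[\zeta_-,\zeta_+],
\]
where $\zeta_\pm>0$ will be fixed independently of $\kappa$. Put $\ell=x_N$, which is of order $|\ln\kappa|$, and put $p_j=p_c(\cdot-x_j)$, $\rho_j=Ap_j$ and $\varrho=\sum\rho_j$. On even continuous functions we use the norm
\begin{equation}
\|f\|=\sup_xe^{a(|x|-\ell)_+}|f(x)|,\label{norm}
\end{equation}
with a fixed $a>0$ smaller than every $\lambda$ that occurs. The operator $(c^2-KA^2)^{-1}=c^{-2}(1+K\Gamma*)$ is bounded in this norm, uniformly in $\ell$.

With $p=\sum p_j+z$ and $\mathcal L=c^2-AF'(\varrho)A$, we solve the second equation in (\ref{int}) together with
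\begin{equation}
\mathcal Lz=\mathcal E+\mathcal Q(z)-\kappa S+\sum_j\beta_jp_j',\qquad\int zp_j'=0.\label{proj}
\end{equation}
Here $\beta_j=-\beta_{N+1-j}$ are unknown numbers, and
\[
\mathcal E=A\Big[G(\varrho)-\sum_jG(\rho_j)\Big],\qquad
\mathcal Q(z)=A[F(\varrho+Az)-F(\varrho)-F'(\varrho)Az].
\]
When all $\beta_j$ vanish, this is the first equation in (\ref{int}).

For small $\kappa$, the linear problem $\mathcal Lz=f+\sum\beta_jp_j'$, $\int zp_j'=0$ has a unique solution, and $\|z\|\le C\|f\|$. Since $\mathcal L$ is a compact perturbation of $c^2-KA^2$, it suffices to prove the estimate. Suppose that $\|z\|=1$ and $\|f\|\to0$ along a sequence with $\kappa\to0$ and $c$ convergent. We have
\begin{equation}
\int|\mathcal Lp_j'|\le C\sum_{i\ne j}\int|\rho_i\rho_j'|=O(\kappa\ell),\label{approx}
\end{equation}
and the matrix $\int p_i'p_j'$ tends to a positive multiple of the identity. Testing the equation with $p_j'$ therefore gives $\beta_j\to0$. Because $A$ is smoothing, a subsequence of $z(\cdot+x_j)$ converges locally uniformly. The limit is a bounded solution of the linearized one-pulse equation and is orthogonal to $p_c'$, so it is zero. Since $|G'(\varrho)|\le C\sum e^{-\lambda|x-x_j|}$, it follows that $\|G'(\varrho)Az\|\to0$. Inverting $c^2-KA^2$ gives $\|z\|\to0$, a contradiction.

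Next, $|G(\varrho)-\sum G(\rho_j)|\le C\sum_{i<j}|\rho_i\rho_j|$ gives $\|\mathcal E\|\le C\kappa$. On the ball $\|z\|+\|v\|\le\ell^{-2}$, the denominator in $d$ stays away from zero and $\int|p-v|\le C$. There $\|S\|\le C\ell$, and the Lipschitz constant of $S$ is at most $C\ell^2$, with one factor $\ell$ for each integration. The contraction principle now gives a solution, continuous in $(c,\zeta)$, with
\begin{equation}
\|z\|+\|v\|\le C\kappa\ell.\label{small}
\end{equation}

It remains to make the $\beta_j$ vanish and to satisfy (\ref{mass}). Test Eq.~(\ref{proj}) with $p_j'$. By (\ref{approx}) and (\ref{small}), the terms $\mathcal Lz$ and $\mathcal Q$ contribute $O(\kappa^2\ell^2)$. For $\mathcal E$ we use
\[
G(r+t)-G(r)-G(t)=G'(r)t+O(|r|t^2)
\]
with $r=\rho_j$ and $t=\sum_{i\neq j}\rho_i$. Products of three different pulses have integral $O(\kappa^2)$. By Eq.~(\ref{tail}) and dominated convergence,
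\[
\int p_j'\mathcal E=\sum_{i\ne j}\int[G(\rho_j)]'\rho_i+O(\kappa^2\ell)
=-\kappa\gamma_c(\zeta_j-\zeta_{j-1})+o(\kappa),
\]
where $\gamma_c=\lambda g_cn_c^2>0$ and $\zeta_0=\zeta_N=0$. With $\theta_j=j\Theta/N$, the function $d(x_j+y)$ tends to $\theta_{j-1}+\Theta(NM_c)^{-1}\int_{-\infty}^yp_c$. Hence
\[
-\int p_j'S=\int p_j\sin d=\frac{NM_c}\Theta(\cos\theta_{j-1}-\cos\theta_j)+o(1).
\]
By symmetry only the conditions with $j\le N/2$ are needed. Their partial sums, together with (\ref{mass}), read
\begin{equation}
\begin{aligned}
\gamma_c\zeta_j-\frac{NM_c}{\Theta}(1-\cos\theta_j)+o(1)&=0\qquad(1\le j\le N/2),\\
NM_c-\Theta+o(1)&=0 .
\end{aligned}\label{reduced}
\end{equation}
The error terms are continuous in $(c,\zeta)$ and tend to zero uniformly as $\kappa\to0$.

Since $N$ is coprime to $m$, we have $1-\cos\theta_j>0$. For $\zeta_-$ small and $\zeta_+$ large, each left side therefore has opposite signs on the two corresponding faces of the parameter box. The Poincar\'e--Miranda theorem gives a solution for every small $\kappa$. Reducing $\kappa_N$ so that $|NM_c-\Theta|<1/N$, we obtain Eq.~(\ref{spectrum}) from Eq.~(\ref{Mc}). This proves (iii).

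In (iv) the pulse is not small, and we use degree theory. Cones of single-humped functions were used for solitary waves by Benjamin et al \cite{bbb} and, on lattices, by Herrmann \cite{herrmann}. Here the hydrogen bond term need not preserve the cone, so we shall also have to transfer the degree to the whole space.

We first need the shape of the force. On $[0,3\alpha/2]$,
\[
\frac{F''(r)}{\cos(\alpha-r)}=2h[4\sin(\alpha-r)-\sin\alpha]-\frac{J_\alpha\sin r}{\cos(\alpha-r)}
\]
is strictly decreasing and is positive at $r=0$. So $F'$ attains its minimum at an end point. Now $F'(0)=K$, and for $\alpha\le\pi/3$
\[
F'(3\alpha/2)=J_\alpha\cos\tfrac{3\alpha}2+2h(\cos\alpha-\sin\alpha\sin\tfrac\alpha2)>0 .
\]
Thus $F'>0$ on the whole interval. The function $g=rF-2V$ satisfies $g(0)=g'(0)=0$, $g''=rF''$ and $(V/r^2)'=g/r^3$. Both terms of (\ref{V}), divided by $r^2$, have negative derivative at $r=3\alpha/2$. For the second term this is the elementary inequality $3s<2\sin s+\tan s$ with $s=\alpha/2$. Hence $g$ has exactly one zero $r_*\in(0,3\alpha/2)$, with $g>0$ on $(0,r_*)$. It follows that $c_\infty^2=2V(r_*)/r_*^2=F(r_*)/r_*$, and that $F/r\ge2V/r^2>K$ on $(0,r_*]$.

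For $r>r_*$ we now replace $F$ by $c_\infty^2r$, and change $V$, $G$ and $g$ accordingly. The new $F$ is Lipschitz. For $r>0$ it is strictly increasing and $G(r)>0$, while $g=0$ for $r\ge r_*$. We shall see that the solutions never reach the modified range.

Let $\mathcal C$ be the cone of even, continuous, integrable, nonnegative functions that are nonincreasing for $x>0$. It is preserved by $A$ and $F$. Fix $\chi\in\mathcal C$ with support in $[-\frac12,\frac12]$ and $\int\chi=1$, and consider
\begin{equation}
c^2p=AF(\rho)+\mu\chi,\quad\rho=Ap,\quad p\in\mathcal C,\quad\int p=\Theta,\quad\mu\ge0.\label{aux}
\end{equation}
Write $f=F(\rho)$, $\rho_0=\rho(0)$ and $f_0=f(0)$. Integration gives $(c^2-K)\Theta=\int G(\rho)+\mu$. For $x>0$,
\begin{equation}
-c^2\rho'(x)\ge\int_0^\infty[\Lambda(x-y)-\Lambda(x+y)]\,|f'(y)|\,dy,\label{der}
\end{equation}
with equality for $x\ge1$. The kernel is nonnegative, and positive for $|x-y|<1$. A zero of $\rho'$ would therefore spread over the whole half line, so $\rho'<0$ for $x>0$.

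We also use a comparison principle. Suppose that $\rho\le\vartheta\Lambda*\rho$ for $x\ge x_0+1$, where $x_0\geq0$ and $\vartheta\cosh\nu\le1$ for some $\nu>0$. Then
\begin{equation}
\rho(x)\le\rho(x_0)e^{-\nu(x-x_0-1)}\qquad(x\ge x_0).\label{comp}
\end{equation}
Indeed, the inequality holds on $[x_0,x_0+1]$, and the supremum of the positive part of the difference of the two sides is at most $\vartheta$ times itself.

We claim that there is a $\delta>0$ such that $\int G(\rho)\ge2\delta\Theta$ for all solutions of (\ref{aux}). Suppose instead that $\int G(\rho)\to0$ along a sequence. Since $p\le\Theta[1+\chi(0)]$, the functions $\rho$ are uniformly bounded and Lipschitz, so $\rho_0\to0$. From $\mu\le c^2\rho_0$ we get $\mu\to0$, and hence $\epsilon^2\equiv c^2-K\to0$.

Put $t_0=2\epsilon^2/(3b)$. For $t_0\le t<\rho_0$ define $y_t>0$ by $\rho(y_t)=t$. Far enough along the sequence, $F'(\rho)\ge c^2+bt/4$ on $[0,y_t]$. If $y_t>2$, let $k=\pi/(y_t-1)$, and let $\tau=\sin k(x-1)$ on $[1,y_t]$ and $\tau=0$ elsewhere. On that interval $\Lambda*\tau\ge\hat\Lambda(k)\tau\ge(1-k^2/12)\tau$. Testing (\ref{der}) with $\tau$ gives
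\[
c^2\ge(1-k^2/12)(c^2+bt/4).
\]
Thus $y_t\le Ct^{-1/2}$, which also holds if $y_t\le2$. Integrating over $t$ gives $\int(\rho-t_0)_+\le C\sqrt{\rho_0}$.

Moreover, $\rho\le t_0$ beyond some $x_0\le C/\epsilon$, and there $F(\rho)\le(c^2-\epsilon^2/4)\rho$. So (\ref{comp}) holds with $\nu=\epsilon/C$, and $\int\min(\rho,t_0)\le Ct_0/\epsilon\le C\epsilon$. Altogether $\Theta\le C(\sqrt{\rho_0}+\epsilon)\to0$, which is absurd. The claim follows. We decrease $\delta$ so that it also covers $\rho=\Theta A\chi$.

Fix $a>0$ with $Ke^a<K+\delta$ and $(K+\delta)\cosh a\le K+2\delta$, and use the norm (\ref{norm}) with $\ell=0$. Since $\rho(x)\le\Theta/(2|x|)$, we have $F(\rho)\le(K+\delta)\rho$ outside a fixed interval. Then (\ref{comp}) and (\ref{aux}) give a uniform bound $\|p\|<C_0$, where we also take $C_0>\|\Theta\chi\|$.

For $\mu=0$ we can bound the amplitude and the speed as well. Let $T(x)=\int_x^\infty\Lambda$, so that $T(x)+T(-x)=1$ and $T(x)=\frac12(1-x)_+^2$ for $x\ge0$. Decomposing $f$ into its level sets gives
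\[
c^2\rho(x)=\int_0^\infty[T(x-y)-T(x+y)]\,|f'(y)|\,dy.
\]
We evaluate this at $x=0$, and also integrate it against $|f'(x)|$ over $x>0$:
\begin{align*}
f_0-c^2\rho_0&=\int_0^1(1-y)^2|f'(y)|\,dy>0,\\
f_0^2-2c^2[\rho_0f_0-V(\rho_0)]&=\int_0^1\!\!\int_0^1(1-x-y)_+^2|f'(x)f'(y)|\,dx\,dy>0.
\end{align*}
Since $(1-x-y)_+\le(1-x)(1-y)$, the second quantity is at most the square of the first. This yields
\begin{equation}
\frac{2V(\rho_0)}{\rho_0^2}\le c^2<\frac{F(\rho_0)}{\rho_0}.
\end{equation}
Hence $g(\rho_0)>0$, that is, $\rho_0<r_*$. Also, $V$ is convex and $V\le c_\infty^2r^2/2$ for $r\geq0$, so
\[
\rho_0f_0-V(\rho_0)=\max_{r\ge0}[rf_0-V(r)]\ge\frac{f_0^2}{2c_\infty^2}.
\]
The positivity of the second quantity then gives $c^2<c_\infty^2$.

We can now compute the degree. Let $Y$ be the affine space of even continuous pairs $(p,v)$ obeying (\ref{mass}), with finite norm $\max(\|p\|,\|v\|)$. Define $R\rho(x)=\sup_{|y|\ge|x|}\rho(y)$. This map takes values in $\mathcal C$, fixes the elements of $\mathcal C$, and has Lipschitz constant one. To a pair of expressions $(Z_1,Z_2)$ we associate the map
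\[
\Phi(p,v)=c^{-2}(Z_1,Z_2)\in Y,\qquad c^2=\Theta^{-1}\int(Z_1-Z_2).
\]
We use in turn three homotopies, each with $0\le s\le1$:
\begin{subequations}
\begin{align}
(Z_1,Z_2)&=\big((1-s)AF(RAp)+s\chi,\ 0\big),\label{h1}\\
(Z_1,Z_2)&=\big((1-s)AF(RAp)+sAF(Ap),\ sAF(Av)\big),\label{h2}\\
(Z_1,Z_2)&=\big(AF(Ap)-s\kappa S,\ AF(Av)+s\kappa S\big).\label{h3}
\end{align}
\end{subequations}
The terms containing $G$ are compact, since on bounded sets they are equicontinuous and $O(e^{-2a|x|})$. The norm of $A$ is at most $e^{a/2}$. On the domains used below, the terms containing $K$ therefore have Lipschitz constant at most $Ke^a/(K+\delta)<1$ when the scalars $s$ and $c$ are frozen, and these scalars range over a compact set. The term with $S$ adds $O(\kappa)$ to this constant. All three homotopies are thus strict set contractions. For such maps $1-\Phi$ is proper on closed bounded sets, and its degree has the usual normalization, excision, homotopy and existence properties \cite{deimling}.

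Take (\ref{h1}) on the open set where $\|p\|,\|v\|<C_0$ and $\int F(RAp)>(K+\delta)\Theta$. For $s<1$ its fixed points have $v=0$ and solve (\ref{aux}) with $\mu=s/(1-s)$. By the bounds above none lies on the boundary. At $s=1$ the map is the constant $(\Theta\chi,0)$, which lies in the set. The degree is therefore one. In particular, the set $\Sigma$ of fixed points at $s=0$ is nonempty and compact, and every small neighbourhood $U$ of $\Sigma$ carries degree one.

Next we show that all fixed points of (\ref{h2}) in $\bar U$ lie in $\Sigma$ if $U$ is small. Choose $r_0>0$ with $0\le F'\le K+\delta$ on $[-r_0,r_0]$, and choose $L$ so that $\rho(L)<r_0/2$ on $\Sigma$. On $\bar U$ we may assume that $c^2\ge K+3\delta/2$, that $|Av|\le r_0$, and that $|\rho|\le r_0$ for $|x|\ge L$. Put $\vartheta=(K+\delta)/c^2<1$. At a fixed point $\sup|v|\le\vartheta\sup|v|$, so $v=0$, and
\[
\rho=c^{-2}\Lambda*F(R\rho)-sc^{-2}\Lambda*[F(R\rho)-F(\rho)].
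\]
Convolution with $\Lambda$ is bounded from $C^0$ to $C^2$, so $\rho$ is $C^2$-close to a profile from $\Sigma$. Those profiles form a compact set, with $\rho''(0)=2[f(1)-f(0)]/c^2<0$ and $\rho'<0$ for $x>0$. Hence $\rho$ decreases on $[0,L+1]$, and $\rho(L)$ exceeds all its values beyond $L+1$. Thus $R\rho=\rho$ on $[-L,L]$.

Let $\Delta=\sup(R\rho-\rho)$. In the last display the first term belongs to $\mathcal C$, and the subtracted term lies between $0$ and $\vartheta\Delta$. The first term therefore dominates $R\rho$, which gives $\Delta\le\vartheta\Delta$. So $R\rho=\rho$, and the fixed point lies in $\Sigma$.

The degree on $U$ is consequently one at the end of (\ref{h2}), which is the start of (\ref{h3}). By properness, $1-\Phi$ is there bounded away from zero on $\partial U$. Since $S$ is bounded on $\bar U$, the degree remains one along (\ref{h3}) for small $\kappa$. This gives a solution of Eqs.~(\ref{int}) and (\ref{mass}) in $U$, and $U$ may be shrunk to $\Sigma$ as $\kappa\to0$. The strict bounds $\rho_0<r_*$ and $K<c^2<c_\infty^2$ on the compact set $\Sigma$ then persist. The solution therefore satisfies the unmodified equations and (\ref{bounds}), and (iv) is proved.

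The condition $\alpha\le\pi/3$ is the same as $q_0\le\frac{\sqrt3}2(1+J/h)$. For the values $J=1.5$~eV and $h=3.0$~eV of Ref.~\cite{dv} it allows $q_0$ up to $1.29$, while the B-DNA twist $\alpha=\pi/5$ corresponds to $q_0\approx0.77$. In the single-step kink one strand is locally unwound and the other stays almost at rest. By (\ref{bounds}), a full rotation of the bases is spread over more than $4\pi/(3\alpha)$ sites, that is, over more than two thirds of a helical turn. For weak chirality, the two shoulders of the profile (\ref{profile}) are separated by
\begin{equation}
\frac{2\xi}{\lambda_0\alpha}=m\,\frac{2\pi}{\alpha}\,\frac{J+8h}{12h}\coth\xi,\qquad \alpha\simeq\frac{2hq_0}{J+2h}.
\end{equation}
This width is proportional to the pitch $2\pi/\alpha$, is independent of $\kappa$, and decreases as $h$ or $q_0$ grows. The width of the sine-Gordon kink, in contrast, grows with $h$ and diverges as $\kappa\to0$. For large $m$ the slope of (\ref{profile}) has a flat top, as is known for solitary waves in single chains with hardening-softening springs \cite{vt}.

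Two of the simplifications made in Ref.~\cite{dv} hide these kinks. The small angle approximation removes the term $br^2$, which binds the pulses. The assumption of opposite rotations also excludes them, even if the rotations are measured from the helix. Indeed, if $w=-u$, the sum of Eqs.~(\ref{tw}) shows that
\[
F(r)+F(-r)=2h\sin2\alpha\,(\cos r-\cos2r),\qquad r=\nabla u(x),
\]
has period one in $x$. For a kink it must then vanish identically, and for $\alpha>0$ continuity forces $\nabla u=0$.

In summary, for weak hydrogen bonding the discrete helicoidal model has exact supersonic base pair opening kinks if and only if it is chiral. They occur with every charge, and arbitrarily many of each charge coexist when the bonding is weak enough. Single-step kinks exist for twist angles up to $60^\circ$, with the explicit limiting form (\ref{profile}) at weak chirality. The proofs give no numerical value for the admissible $\kappa$, so they do not decide whether the hydrogen bonds of real DNA fall in this range. The stability of the kinks, and their fate under viscosity, noise and sequence disorder, also remain open.

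\end{document}
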